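\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb{A}}\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}
\def\GL{\mathrm{GL}}\def\Sp{\mathrm{Sp}}\def\EL{\mathrm{EL}}\def\Temp{\mathrm{Temp}}
\def\fn{\mathfrak{n}}\def\fo{\mathfrak{o}}\def\fp{\mathfrak{p}}\def\fm{\mathfrak{m}}
\def\fu{\mathfrak{u}}\def\fL{\mathfrak{L}}
\def\cH{\mathcal{H}}\def\cQ{\mathcal{Q}}\def\cP{\mathcal{P}}\def\cD{\mathcal{D}}
\def\bM{\mathbb{M}}\def\bJ{\mathbb{J}}\def\sK{\mathsf{K}}\def\sn{\mathsf{n}}
\def\rd{\,\mathrm{d}}\def\bs{\backslash}\def\cf{\mathbf{1}}\def\t{\,{}^t}\def\ii{\sqrt{-1}\,}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\vol}{vol}
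\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\hgt}{ht}

\title{A short proof of the limit formula for twisted traces on $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takanashi and Wakatsuki found the limit, in the level aspect, of the twisted traces of self-dual and conjugate self-dual automorphic representations of $\GL_n$ having a Steinberg or a supercuspidal component.
We give a shorter proof of all cases of their limit formula.
The remainder is treated by monotone convergence in the Steinberg case, and by counting matrices, without truncation, in the supercuspidal case.
The Fourier transforms of the main terms are derived together from the Cauchy determinant, the Schur Pfaffian and Fourier inversion.
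We also correct the normalizing factor in one case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main theorem}

The subject of this paper is the twisted limit multiplicity formula of Takanashi and Wakatsuki \cite[Theorem 1.2]{TW}.
We prove it again without using any result of \cite{TW}.
Like the original, the proof is independent of the endoscopic classification.

\subsection{Overview of the problem and of the proof}

The limit multiplicity problem of DeGeorge and Wallach \cite{dGW78} asks whether the normalized discrete spectra of a tower of lattices tend to the Plancherel measure.
Finis, Lapid and M\"uller \cite{FLM15} solved it for the principal congruence subgroups of $\GL_n$.
In \cite{TW}, traces are replaced by twisted traces, and the limit is a measure on the representations that come from a classical group.

The proof in \cite{TW} has a global and a local part.
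The global part starts from the invariant trace formula and determines the conjugacy classes that survive at large level.
In the Steinberg case, it bounds their orbital integrals type by type.
In the supercuspidal case, it returns to the non-invariant formula and applies truncation estimates from \cite{FL16,Par19}; the estimate of \cite{Par19} has recently been revised in \cite{Wak26}.
The local part follows \cite{Sha92,HII08} and computes the residue of an intertwining operator in four settings.
It rests on a spectral limit of Beuzart-Plessis \cite[\S3]{BP21}, on its variant in \cite{Duh19}, and on two further variants whose proofs are omitted.
The symmetric square case over $p$-adic fields is treated along the same lines in \cite{BP25}.

We keep the two parts, and simplify three steps.
\begin{itemize}
\item In the Steinberg case, the averaged test functions decrease to a function supported on the variety of the main term. Every other term of the trace formula is a measure for which this variety is a null set. No orbital integral has to be estimated (\S\ref{sec:A1}).
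\item In the supercuspidal case, we interpolate between two pointwise bounds for the kernel. Arthur's trace formula, truncation and Jordan decomposition are not used (\S\ref{sec:A2}).
\item In the local part, we move a cutoff by the center instead of taking a residue with fixed central character. After a partial fraction expansion, the spectral limit becomes Fourier inversion on $\R^k$. Thus we prove it, in all cases at once, instead of quoting it (\S\ref{sec:spec}).
\end{itemize}

Several ideas are borrowed.
Averaging over the maximal compact subgroup and splitting a matrix into its symmetric and alternating parts are from \cite{TW}.
Counting lattice points over a Siegel set is from \cite{FLM15,TW}.
The main terms are evaluated essentially as in \cite{TW}, after \cite{LL79,Sai99}.
The use of intertwining operators is due to \cite{Sha92,HII08}, and their combination with the Plancherel formula to \cite{BP25,TW}.
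The reduction of the spectral limit to a rational function in local coordinates is from \cite[\S3]{BP21}.

\subsection{Limit formula}

Let $F$ be a number field with ad\`ele ring $\A$, let $[E:F]\le2$, and let $\iota$ generate $\mathrm{Gal}(E/F)$.
If $E\ne F$, then $\eta$ denotes the associated quadratic character.
Put $G=\Res_{E/F}\GL_n$ with $n\ge2$, and $m=\lfloor n/2\rfloor$.
Let $J$ be the antidiagonal matrix with $J_{i,n+1-i}=(-1)^{i-1}$, and set
\[
g^*=\t\iota(g),\qquad \theta(g)=J(g^*)^{-1}J^{-1},\qquad \epsilon=(-1)^{n-1}.
\]
Then $J^*=\epsilon J$ and $\det J=1$.
Put $\delta_n=(-1)^m\diag(1_{m+1},-1_m)$ if $E=F$ and $n$ is odd, and $\delta_n=1_n$ otherwise.

For a $\theta$-stable irreducible unitary representation $\pi$, the involution $\pi(\theta)$ is normalized as in \cite[\S2.2]{Art13}.
On the discrete spectrum, the product of the local involutions is $\varphi\mapsto\varphi\circ\theta$ \cite[Lemma 4.2.3]{Art13}.
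We write $\omega_\pi$ for the central character.
The letter $\cH$ denotes spaces of smooth, compactly supported, $K$-finite functions, and
\[
f^\vee(g)=f(g^{-1}),\qquad \hat f^\theta(\pi)=\tr\bigl(\pi(\theta)\pi(f^\vee)\bigr).
\]
All $\gamma$-factors are those of Shahidi \cite{Sha90}, for a fixed additive character which we omit.

Let $S$ be a finite set of places containing the infinite places and those ramified in $E$.
Let $\fn_1\supset\fn_2\supset\cdots$ be ideals of $\fo_F$, prime to $S$, whose norms $N_j$ tend to infinity, and let $S_j=S\cup\{v\mid\fn_j\}$.
For $v\notin S$, put $K_v=\GL_n(\fo_{E,v})$, and let $K_v(\fn_j)$ be its principal congruence subgroup of level $\fn_j$.
The products over $v\notin S$ are $K^S$ and $K^S(\fn_j)$.
The measure to be studied is
\[
\mu_j^\theta=\vol(K^S(\fn_j))\sum_\pi m(\pi)\,\tr\Bigl(\pi^S(\delta_n)\pi^S(\theta)\Bigm|(\pi^S)^{K^S(\fn_j)}\Bigr)\,\delta_{\pi_S},
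\]
where $\pi$ runs over the $\theta$-stable discrete automorphic representations, $m(\pi)$ is the multiplicity, and $\delta_{\pi_S}$ is the Dirac measure.

Fix a finite place $v_0\in S$ and a $\theta$-stable irreducible unitary representation $\sigma$ of $G(F_{v_0})$, and put $S_0=S\setminus\{v_0\}$.
One of the following conditions is assumed throughout.
\begin{itemize}
\item[(A1)] $|S_j|$ is bounded, and $\sigma$ is a twist of the Steinberg representation by a character.
\item[(A2)] $\sigma$ is supercuspidal.
\end{itemize}
Let $f_{v_0}$ be the function attached to $\sigma$ in \S\ref{sec:pseudo}, let $f_{S_0}\in\cH(G(F_{S_0}))$, and put $f_S=f_{v_0}\otimes f_{S_0}$.
A character is called quadratic if its square is trivial.
For a quadratic character $\chi_S$ of $F_S^\times$, we write $f_S\in\cH(\chi_S)$ if $\int_{F_S^\times}f_S(ax)\omega(a)\rd^\times a=0$ for all $x$ and all quadratic $\omega\ne\chi_S$.
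There are four cases, each with a representation $r$ of the $L$-group.
\begin{itemize}
\item[(i)] $E\ne F$ and $v_0$ does not split. The factor $\gamma(0,\sigma,r)$ vanishes for exactly one $r\in\{\As^+,\As^-\}$, and we take this $r$. At split places, $r$ means $\mathrm{Std}\otimes\mathrm{Std}^\vee$.
\item[(ii)] $E=F$, $n=2m$, $r=\wedge^2$, $\gamma(0,\sigma,r)=0$, and $f_S\in\cH(1)$.
\item[(iii)] $E=F$, $n=2m+1$, $r=\Sym^2$, $\gamma(0,\sigma,r)=0$, and $f_S\in\cH(\chi_S)$.
\item[(iv)] $E=F$, $n=2m$, $r=\Sym^2$, $\gamma(0,\sigma,r)=0$, and $f_S\in\cH(\chi_S)$. If $\chi_S=1$, then also $\gamma(0,\sigma,\wedge^2)\ne0$.
\end{itemize}
Let $\mu_0$ be the product over $v\in S_0$ of the measures $\mu_r$ of \S\ref{sec:measure}.
In (iii) and (iv), it is restricted to the representations with central character $\chi_{S_0}$.

It remains to define the normalizing factor.
For $v\notin S$, let $q_v$ be the order of the residue field, $\varpi_v$ a prime element, and $c_v=(1-q_v^{-1})^{-1}$.
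Define $D$ and $\alpha_v$ by the following table, which also fixes the meaning of Cases (1)--(3).
\[
\begin{array}{lll}
(1)\ E=F,\ n=2m+1: & D=2m^2+3m+1, & \alpha_v=\prod_{t=2}^{m+1}(1-q_v^{1-2t}),\\[3pt]
(2)\ E=F,\ n=2m: & D=2m^2-m, & \alpha_v=\prod_{t=2}^{m}(1-q_v^{1-2t}),\\[3pt]
(3)\ E\ne F: & D=n^2, & \alpha_v=\prod_{t=2}^{n}(1-\eta_v(\varpi_v)^{t-1}q_v^{-t}).
\end{array}
\]
Put $\fm_j=N_j^{-D}\prod_{v\mid\fn_j}c_v\prod_{v\notin S_j}\alpha_v$.
Among the quadratic characters of $F^\times\bs\A^\times$ with $S$-component $\chi_S$, let $\cQ(\chi_S,j)$ consist of those trivial on $\det K^S(\fn_j)$, and $\cQ'(\chi_S)$ of those unramified outside $S$.
Set
\[
c(\chi_S,j)=\sum_{\chi\in\cQ'(\chi_S)}\chi(\fn_j)L^S(m,\chi),\qquad
\bM_j=\begin{cases}\fm_j&\text{in (i) and (ii)},\\ \fm_j\,\#\cQ(\chi_S,j)&\text{in (iii)},\\ \fm_jN_j^{-m}c(\chi_S,j)&\text{in (iv)}.\end{cases}
\]
In (iv) with $n=2$, it is understood that $\chi_S\ne1$, since $c(1,j)$ is not defined.

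\begin{theorem}\label{thm:main}
Assume {\rm(A1)} or {\rm(A2)}, and one of {\rm(i)--(iv)}.
Suppose that $\bM_j\ne0$ for all large $j$, and put $h_S(g)=f_S(\theta(g^{-1}))$.
There is a constant $c\in\C^\times$, independent of $f_{S_0}$, such that
\[
\lim_{j\to\infty}\bM_j^{-1}\,\mu_j^\theta(\hat h_S^\theta)=c\,\mu_0(\hat f_{S_0}^\theta).
\]
\end{theorem}

\begin{proof}
We combine Theorems \ref{thm:asym} and \ref{thm:fourier}, which are proved in Parts \ref{part:1} and \ref{part:2}.
Since $\hat h_S^\theta(\pi)=\tr(\pi(f_S)\pi(\theta))$, the number $\mu_j^\theta(\hat h_S^\theta)$ is the trace $T_j$ of Theorem \ref{thm:asym}.
We have $\fm_j\gg N_j^{-D}$, and $c(\chi_S,j)$ takes finitely many values.
Hence the relevant remainder in that theorem is $o(|\bM_j|)$.

By Theorem \ref{thm:fourier} and \eqref{eq:pseudo}, a twisted orbital integral of $f_{v_0}$ from \S\ref{sec:orb} is nonzero exactly when $\sigma$ is an atom of the corresponding measure.
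This means that the corresponding $\gamma$-factor of $\sigma$ vanishes at $0$ and, for $\Sym^2$, that $\omega_\sigma=\chi_{v_0}$.

Consequently only one main term is left in each case.
In (i), the other one vanishes at $v_0$.
In (iii), the others vanish by \eqref{eq:central}.
In (iv), we have $\tilde I(f_S)=0$, by \eqref{eq:central} if $\chi_S\ne1$, and by the hypothesis at $v_0$ if $\chi_S=1$.
Moreover (iv) forces (A2), so that Theorem \ref{thm:asym} $(2')$ applies.
Indeed, a self-dual twist of the Steinberg representation of $\GL_{2m}$ has symmetric square $L$-factor $\prod_{k=1}^m\zeta_{F_{v_0}}(s+2k-1)$, which has no pole at $0$.

The limit is therefore a nonzero constant times the product of an orbital integral of $f_{v_0}$ and one of $f_{S_0}$.
By Theorem \ref{thm:fourier}, the second is a fixed nonzero multiple of $\mu_0(\hat f^\theta_{S_0})$; this holds for pure tensors, and then in general by continuity.
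The first is nonzero, unless we are in (iii) or (iv) and $\omega_\sigma\ne\chi_{v_0}$.
In that event $f_S\in\cH(\chi_S)$ gives $\hat f^\theta_{S_0}(\pi)=\hat f_S^\theta(\sigma\otimes\pi)=0$ for all $\pi$, and both sides vanish.
\end{proof}

\begin{remark}
In (i), (ii) and (iv), $\bM_j$ is the factor of \cite{TW}.
In (iii), the factor printed in the arXiv version of \cite{TW} is $\bM_j\prod_{v\mid\fn_j}c_v2^{-2\ord_v(2)-1}$.
If $|S_j|$ is bounded, the extra product is eventually constant, and the two statements are equivalent.
If $|S_j|$ is unbounded, it tends to $0$, and Theorem \ref{thm:main} shows that it has to be deleted.
The difference arises in the volume computed in Lemma \ref{lem:vol} (a), where both square roots $u_{m+1}\equiv\pm1$ contribute and $c_v$ occurs only once.
See Remark \ref{rem:conv} for the conventions in the definition of $\mu_0$.
\end{remark}

\subsection{Pseudo-coefficients and matrix coefficients}\label{sec:pseudo}

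The function $f_{v_0}\in\cH(G(F_{v_0}))$ is the one used in \cite{TW}.
Under (A1), it is a character twist of the twisted Euler--Poincar\'e function of \cite[Proposition 3.8]{CC09}.
Under (A2), it is the matrix coefficient of a $\sigma(\theta)$-fixed vector.
In both cases it is cut off along the center and suitably scaled.
We only need the following standard properties.
For $\theta$-stable irreducible unitary $\pi$,
\begin{equation}\label{eq:pseudo}
\hat f_{v_0}^\theta(\sigma)=1,\qquad \hat f_{v_0}^\theta(\pi)=0\quad\text{if $\pi\not\simeq\sigma$ and $\dim\pi>1$}.
\end{equation}
Under (A2), $f_{v_0}$ is also a cusp form: $\int_{N_P(F_{v_0})}f_{v_0}(gug')\rd u=0$ for all $g,g'$ and the unipotent radical $N_P$ of every proper parabolic subgroup.

\part{Asymptotic formula for twisted traces}\label{part:1}

In this part, we express the leading behavior of the twisted trace by twisted orbital integrals.

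\section{Setup}

\subsection{Notation}

To a test function $f$ we attach $\phi(x)=f(xJ^{-1})$, and we regard any distribution as a function of either $f$ or $\phi$.
The substitution $x=\gamma J$ turns twisted conjugation into the linear action $g\cdot x=gxg^*$.
The map
\[
y(x)=\tfrac12(x+\t x)\quad(E=F),\qquad y(x)=\tfrac12(x-\epsilon x^*)\quad(E\ne F)
\]
is equivariant.
Put $X_0=\{x\in G\mid y(x)=0\}$ and, if $E=F$, $X_1=\{x\in G\mid\rank y(x)=1\}$.
Let $X=X_1$ in Case (1), and $X=X_0$ in Cases (2) and (3).
As $X_0$ is empty in Case (1), the variety $X$ is always closed in $G$.
It contains $x_0=\delta_nJ$, and $\det x_0=1$.
In Case (1), $y(x_0)$ is the matrix unit $E_{m+1,m+1}$.

For $E=F$, let $V_1$ be the space of pairs $(A,u)$, with $A$ an alternating matrix and $u$ a column vector.
The group acts by $g\cdot(A,u)=(g\cdot A,gu)$, and $H(A,u)=A+u\t u$ is equivariant.
For a scalar $a$,
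\begin{equation}\label{eq:det}
\det(A+au\t u)=\det A\quad(n\text{ even}),\qquad
\det(A+au\t u)=a\Pf\begin{pmatrix}A&u\\-\t u&0\end{pmatrix}^2\quad(n\text{ odd}).
\end{equation}
Over $F$ or $F_v$, the pairs with $u\ne0$ and $\det H\ne0$ form one orbit.
The same holds over $\fo_v$ for the integral pairs with $u$ primitive and $\det H$ a unit.
(Move $u$ to a basis vector and choose a symplectic basis.)
The stabilizer is $\Sp_{n-1}$ for odd $n$, and the stabilizer of a vector in $\Sp_n$ for even $n$.

\subsection{Twisted orbital integrals}\label{sec:orb}

Over $F_v$, with additive Haar measures $\mathrm dx$ and $\mathrm dA\rd u$, define
\begin{align*}
\tilde I(\phi)&=\int_{X_0(F_v)}\phi(x)\,|\det x|^{-\frac{n-1}2}\rd x&&\text{in Case (2)},\\
I(\phi,\chi)&=\int_{X_0(F_v)}\phi(x)\,\chi(\det x)\,|\det x|^{-n}\rd x&&\text{if }E\ne F,\ \chi\in\{1,\eta_v\},\\
I(\phi,\chi)&=\int_{F_v^\times/F_v^{\times2}}\chi(a)\int_{V_1(F_v)}\phi(aH(A,u))\,\frac{\mathrm dA\rd u}{|\det H(A,u)|^{n/2}}\rd a&&\text{if }E=F,\ \chi^2=1.
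\end{align*}
These are invariant Radon measures; note that $H$ is proper.
For $v\notin S$, the lattice of integral points is given volume $c_v$, and $\fo_v^\times/\fo_v^{\times2}$ volume $1$.
Over $F_S$ we take the product measures.
If $E=F$, invariance under the center shows that $I(f_S,\omega)$ depends only on $\int f_S(a\,\cdot)\omega(a)\rd^\times a$.
Likewise $\tilde I$ is invariant under all scalars.
Hence
\begin{equation}\label{eq:central}
f_S\in\cH(\chi_S)\ \Longrightarrow\ I(f_S,\omega)=0\text{ for }\omega\ne\chi_S,\quad\text{and}\quad\tilde I(f_S)=0\text{ if }\chi_S\ne1.
\end{equation}

\section{Asymptotic formula}

Write $T(f)=\tr(R_{\rm disc}(f)R_{\rm disc}(\theta))$ for the twisted trace on the discrete spectrum, which exists by \cite{Mul89}.
Put $T_j=T(f_S\otimes\cf_{\delta_nK^S(\fn_j)})$.

\begin{theorem}\label{thm:asym}
Assume {\rm(A1)} or {\rm(A2)}.
The following hold as $j\to\infty$, with positive constants $c,c'$ independent of $f_{S_0}$.
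\begin{itemize}
\item[(1)] In Case {\rm(1)}, $T_j=c\,\fm_j\sum_{\omega^2=1}\#\cQ(\omega,j)\,I(f_S,\omega)+o(N_j^{-D})$.
\item[(2)] In Case {\rm(2)}, $T_j=c\,\fm_j\tilde I(f_S)+o(N_j^{-D})$.
\item[$(2')$] In Case {\rm(2)}, assume {\rm(A2)} and $f_S\in\cH(\chi_S)$, with $\chi_S\ne1$ if $n=2$. Then
\[
T_j=c\,\fm_j\tilde I(f_S)+c'\,\fm_jN_j^{-m}c(\chi_S,j)\,I(f_S,\chi_S)+o(N_j^{-D-m}).
\]
\item[(3)] In Case {\rm(3)}, $T_j=c\,\fm_j\bigl(I(f_S,1)+I(f_S,\eta_S)\bigr)+o(N_j^{-D})$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{thm:asym}}

We write $N=N_j$ and assume that $j$ is large.
Implied constants may depend on $f_S$, but not on $j$.
For $v\notin S$, let $U_v=\delta_nK_v(\fn_j)J$ and $\Omega_v=K_v\cdot U_v$.
The translates $k\cdot U_v$ are cosets of $K_v(\fn_j)$, so $\Omega_v$ is a disjoint union of, say, $d_v$ of them.
Put
\[
\phi_j=\phi_S\otimes\bigotimes_{v\notin S}\cf_{\Omega_v},\qquad d(j)=\prod_{v\mid\fn_j}d_v.
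\]
Since $T$ is invariant,
\begin{equation}\label{eq:average}
T_j=d(j)^{-1}T(\phi_j).
\end{equation}
The sets $\Omega_v$ decrease with $j$.
By the equivariance of $y$, every $x\in\Omega_v$ satisfies
\begin{equation}\label{eq:cong}
\begin{cases}\text{all $2\times2$ minors of $2y(x)$ are }\equiv0\bmod\fn_j&\text{in Case (1)},\\ 2y(x)\equiv0\bmod\fn_j&\text{in Cases (2) and (3)}.\end{cases}
\end{equation}
For a $G$-stable subvariety $Y\subset G$, set
\[
\sK_Y(g,\phi)=\sum_{x\in Y(F)}\phi(g^{-1}\cdot x),\qquad \Theta_Y(\phi)=\int_{G(F)\bs G(\A)}\sK_Y(g,\phi)\rd g.
\]
The letter $\kappa$ stands for a positive constant that depends only on Haar measures.
The proof runs as follows.
\begin{itemize}
\item[\S\ref{sec:lem}] We have $d(j)^{-1}\ll C^{|S_j|}N^{-D}$ for some constant $C$.
\item[\S\ref{sec:A1}] Under (A1), $T(\phi_j)=\kappa\Theta_X(\phi_j)+o(1)$.
\item[\S\ref{sec:A2}] Under (A2), the same holds with remainder $O(N^{-1/3})$. In Case (2), adding $\kappa\Theta_{X_1}(\phi_j)$ improves the remainder to $O(N^{-m-1/2})$.
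\item[\S\ref{sec:main}] The numbers $d(j)^{-1}\Theta_X(\phi_j)$ and $d(j)^{-1}\Theta_{X_1}(\phi_j)$ are the asserted main terms.
\end{itemize}
The factor $C^{|S_j|}$ is bounded under (A1), and is always $O_\varepsilon(N^\varepsilon)$.
So these four statements and \eqref{eq:average} prove the theorem.

\subsection{Local volumes}\label{sec:lem}

Fix $v\notin S$, and put $q=q_v$ and $e=\ord_v\fn_j$.
Let $\vol_X$ be the measure $\tilde I$ in Case (2), and $I(\cdot,1)$ otherwise.
For $E=F$, put $\hgt_v(x)=\max_{i,k}|y(x)_{ik}|_v\cdot|\det x|_v^{-1/n}$ at every place.
This function is invariant under scalars, and under $K_v$ for $v\notin S$.

\begin{lemma}\label{lem:vol}
\begin{itemize}
\item[(a)] If $e=0$, then $\vol_X(U_v)=\alpha_v$. If $e>0$, then $\vol_X(U_v)=c_vq^{-eD}\beta_v$, where $\beta_v=q^{2m\min(\ord_v2,\lfloor e/2\rfloor)}$ in Case {\rm(1)} and $\beta_v=1$ otherwise.
\item[(b)] In Case {\rm(3)}, $I(\cf_{U_v},\eta_v)=\vol_X(U_v)$. In Case {\rm(1)}, $I(\cf_{U_v},\chi)$ equals $\vol_X(U_v)$ if $\chi$ is trivial on $\det K_v(\fn_j)$, and $0$ otherwise.
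\item[(c)] In Case {\rm(2)}, let $s\ge0$. Then $I(\cf_{U_v}\hgt_v^s,\chi)$ vanishes for ramified $\chi$, and otherwise equals
\[
\vol_X(U_v)\,(1-q^{-n})\,\chi(\varpi_v)^eq^{-e(m+s)}L_v(m+s,\chi).
\]
\item[(d)] $d(j)^{-1}\ll C^{|S_j|}N^{-D}$.
\end{itemize}
\end{lemma}

\begin{proof}
In Cases (2) and (3), part (a) is clear for $e>0$.
For $e=0$, the set $X(F_v)\cap K_v$ consists of the unimodular alternating or $\epsilon$-hermitian matrices.
It is a single $K_v$-orbit, since $v$ is unramified.
The orders of the finite linear, symplectic and unitary groups give its density as $\alpha_v/c_v$.
Also $\eta_v(\det x)=1$ on this set.

For $E=F$, replacing $aA$ by $A$ gives
\[
I(\phi,\chi)=\int\chi(a)|a|^{n/2}\iint\phi(x)\,|\det x|^{-n/2}\rd A\rd u\rd a,\qquad x=A+au\t u.
\]
We choose representatives $a$ of valuation $0$ or $1$.

Consider Case (1).
By \eqref{eq:det} we have $\chi(a)=\chi(\det x)$.
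The group $\det K_v(\fn_j)$ contains $\det U_v$ and preserves $U_v$ under scalar multiplication, which proves (b).
If $x\in K_v$, then $a$ is a unit, the diagonal of $x$ shows that $u$ is integral, and so $A$ is integral.
For $e=0$ we are thus measuring the unimodular alternating matrices of size $n+1$, and we get $\alpha_v$.
For $e>0$, the condition $x\in U_v$ confines $A$ to one class modulo $\fp_v^e$, and requires
\[
au_{m+1}^2\equiv1,\qquad u_i^2\equiv2u_i\equiv0\quad(i\ne m+1)\pmod{\fp_v^e}.
\]
The map $(a,u_{m+1})\mapsto au_{m+1}^2$ carries our measure to the additive measure on $\fo_v^\times$, so the first condition has volume $q^{-e}$.
Each of the other $2m$ conditions has volume $q^{-e+\min(\ord_v2,\lfloor e/2\rfloor)}$.
As $m(2m+1)+1+2m=D$, part (a) follows.

In Case (2), the diagonal of $x$ and \eqref{eq:det} show that $x\in U_v$ if and only if $A\in U_v$ and $k:=\ord a+2\min_i\ord u_i\ge e$.
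For ramified $\chi$, the integral over $a$ vanishes.
Otherwise each $k$ contributes $\vol_X(U_v)(1-q^{-n})\chi(\varpi_v)^kq^{-k(m+s)}$.
This proves (c).

Finally, by the transitivity of $K_v$ on unimodular forms and pairs,
\[
d_v\vol_X(U_v)=\vol_X(\Omega_v)\ge\vol_X(K_v\cdot x_0)\ge\alpha_v/[\fo_v^\times:\fo_v^{\times2}].
\]
The right side is bounded below uniformly in $v$, so (d) follows from (a).
\end{proof}

\subsection{Under Condition (A1)}\label{sec:A1}

We use Arthur's invariant trace formula for the component $G\rtimes\theta$ \cite{Art88a,Art88b}, which is unconditional by \cite{KR00,DM08}.
By \eqref{eq:pseudo}, $f_{v_0}$ is cuspidal in Arthur's sense.
For $f=f_{v_0}\otimes f^{v_0}$, the formula takes the following shape.

The spectral side reduces to its discrete part \cite[Theorem 7.1 (a)]{Art88b}.
This is a positive multiple of $T(f)$, plus twisted traces of representations unitarily induced from proper Levi subgroups.
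At $v_0$, the latter are irreducible \cite{Ber84}, and are neither characters nor twists of the Steinberg representation.
By \eqref{eq:pseudo}, they contribute nothing.

On the geometric side, apply \cite[Theorem 3.3]{Art88b} and the splitting formula \cite[Proposition 9.1]{Art88a}.
As $f_{v_0}$ is cuspidal, only one term of the splitting formula survives, and
\begin{equation}\label{eq:arthur}
T(f)=\kappa\sum_{(M,\gamma)}\frac{|W_0^M|}{|W_0^G|}\,a^M(S',\gamma)\,I_M(\gamma,f_{v_0})\cdot\Bigl(\bigotimes_{v\in S'\setminus\{v_0\}}\nu_{M,\gamma,v}\Bigr)(f^{v_0}).
\end{equation}
Here $M$ is the Levi factor of a $\theta$-stable parabolic subgroup $P$, which we may take to be standard, and $\gamma\in M(F)$.
The measure $\nu_{M,\gamma,v}$ is the twisted orbital integral at $\gamma$ of the constant term along $P$; it is a positive Radon measure on $G(F_v)$.
The finite set $S'$ and the finite set of pairs $(M,\gamma)$ can be chosen uniformly, if $f$ is supported in a fixed compact set and is the unit outside a fixed finite set of places.
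The elements $\gamma\rtimes\theta$ with $\gamma J\in X(F)$ are semisimple and elliptic, their connected centralizers being unitary or symplectic groups.
For large $S'$, their terms with $M=G$ add up to $\kappa\Theta_X(\phi)$ \cite[Theorem 8.2]{Art86}.

\begin{proposition}
Under {\rm(A1)}, we have $T(\phi_j)-\kappa\Theta_X(\phi_j)\to0$.
\end{proposition}

\begin{proof}
Since $|S_j|$ is bounded, one finite expansion \eqref{eq:arthur} serves for all $j$, and there is a place $v$ with $\ord_v\fn_j\to\infty$.
The functions $|\phi_j|$ decrease.
So the term of $(M,\gamma)$ is $O(\nu(\Omega_v))$, where $\nu$ is $\nu_{M,\gamma,v}$ in the coordinate $x$.
By \eqref{eq:cong}, the compact sets $\Omega_v$ decrease to a subset of $X(F_v)$.
It therefore suffices to show that $\nu(X(F_v))=0$ for each term not counted in $\Theta_X$.

If $M=G$, then $\gamma J\notin X$, and its orbit misses $X$.
If $M\ne G$, write $N_P=1+\fu$.
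Then $\nu$ is an integral of translates of Lebesgue measures on affine spaces $x+\fu J$, so it is enough that none of these lies in $X$.
The space $\fu J$ contains all $E$-multiples of $E_{11}$.
Thus $y_{11}$ is not constant on $x+\fu J$, which settles Cases (2) and (3).
In Case (1), $\fu J$ also contains $E_{12}$.
Then $y_{12}$ varies while the diagonal stays fixed, whereas $y_{12}^2=y_{11}y_{22}$ on $X$.
\end{proof}

\subsection{Under Condition (A2)}\label{sec:A2}

Since $f_{v_0}$ is a cusp form, our operator maps the whole $L^2$-space into the cuspidal spectrum, and its trace is the integral of its kernel over the diagonal.
This is the first step of the simple trace formula of Deligne and Kazhdan; see \cite[Ch.~1, \S2]{AC89}.
Thus
\begin{equation}\label{eq:DK}
T(\phi_j)=\kappa\,\Theta_G(\phi_j).
\end{equation}

Let $A^+$ be the set of real matrices $a=\diag(a_1,\dots,a_n)$ with $a_1\ge\dots\ge a_n>0$, embedded diagonally at the infinite places.
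Put
\[
d=[F:\Q],\qquad b_i=a_i^d,\qquad \delta_0(a)=\prod_{i<k}(b_i/b_k)^{[E:F]},\qquad i'=n+1-i.
\]
By reduction theory, there is a compact set $\mathcal C$ with $G(\A)=G(F)A^+\mathcal C$ and
\begin{equation}\label{eq:siegel}
\int_{G(F)\bs G(\A)}|\Phi(g)|\rd g\ll\int_{A^+}\sup_{p\in\mathcal C}|\Phi(ap)|\,\delta_0(a)^{-1}\rd a.
\end{equation}
Fix $g=ap$, and call $x\in G(F)$ \emph{relevant} if $\phi_j(g^{-1}\cdot x)\ne0$.
The $\phi_j$ are uniformly bounded and supported in one compact set.
Hence there is a fractional ideal $\fL$, independent of $j$ and $g$, such that the following hold for relevant $x$ and $y=y(x)$.
\begin{itemize}
\item The $(i,k)$-entries of $x$ and $y$ lie in $\fL$, and are $O(a_ia_k)$ at all infinite places.
\item The entries of $y$ in Cases (2) and (3), and its $2\times2$ minors in Case (1), lie in $\fn_j\fL$.
\end{itemize}
Suppose that a relevant $x$ exists.
The product formula for $\det x$ gives $a_1\cdots a_n\asymp1$.
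For each $i$, the invertible matrix $x$ has a nonzero entry $x_{kl}$ with $k\ge i$ and $l\ge i'$, so $a_ia_{i'}\gg1$.
It follows that
\begin{equation}\label{eq:anti}
a_ia_{i'}\asymp1\quad\text{for all }i.
\end{equation}
We assume \eqref{eq:anti} from now on.

\begin{lemma}\label{lem:count}
The number of relevant $x$ is $O(\delta_0(a))$.
Under each of the following conditions it is $O(\delta_0(a)/R)$, with $R$ as indicated.
\begin{itemize}
\item[(a)] $x\in X_0$, or $x\in X_1$ and $n\ge3$: $R=b_1$.
\item[(b)] $x\notin X$: $R=N^{1/2}$.
\item[(c)] $x\notin X_0\cup X_1$ in Case {\rm(2)}, with $n\ge4$: $R=N^{n-1}$.
\end{itemize}
In Case {\rm(2)} with $n=2$, every relevant $x$ has $y\in FE_{11}$.
\end{lemma}

\begin{proof}
We describe $x$ by coordinates in $F$.
If $E=F$, we use $y_{ik}$ for $i\le k$ and $(x-y)_{ik}$ for $i<k$.
If $E\ne F$, we use $y_{11}$ and $(x-y)_{11}$, which lie on fixed $F$-lines, and two coordinates for each other entry of $x$.
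A coordinate with index $(i,k)$ takes $O(B_{ik})$ values, where $B_{ik}=1+b_ib_k$.
By \eqref{eq:anti}, $B_{ik}\asymp\max(1,b_i/b_{k'})$, so the product of these bounds is $O(\delta_0(a))$.

A nonzero element of $\fn_j\fL$ has size $\gg N^{1/d}$ at some infinite place.
So a coordinate confined to one class modulo $\fn_j\fL$ takes $O(1+B_{ik}/N)$ values, and we save a factor $\min(B_{ik},N)$.
The same remark shows that $y_{12}=y_{22}=0$ in Case (2) with $n=2$.

(a) On $X_0$, the equation $y_{11}=0$ saves $B_{11}\ge b_1$.
On $X_1$, the equation $y_{12}^2=y_{11}y_{22}$ saves $B_{12}$.
This is $\gg b_1$, because $b_2\gg1$ for $n\ge3$.

(b) In Cases (2) and (3), some entry of $y$ is a nonzero element of $\fn_j\fL$.
Hence $b_1^2\gg N$, and the congruence for $y_{11}$ saves $N$.

In Case (1), some minor is nonzero, so $b_1^4\gg N$.
Since $\det x\ne0=\det(x-y)$, there is a permutation $\rho$ with $\prod_ix_{i\rho(i)}\ne\prod_i(x-y)_{i\rho(i)}$.
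One of these products is nonzero, so all $a_ia_{\rho(i)}$ are $\gg1$.
Their product is $\asymp1$, so they are also $\ll1$.
We thus find an entry $y_{kl}\ne0$ with $a_ka_l\ll1$, and it lies in a fixed finite set.
Suppose $k=1$.
Then $a_l\ll a_1^{-1}$ is small, so $l\ne1$ and $y_{ll}=0$.
The minor $y_{11}y_{ll}-y_{1l}^2$ is then a bounded nonzero element of $\fn_j\fL$, which is impossible.
Hence $k\ne1$, and similarly $l\ne1$.
Once the other coordinates are given, the condition $y_{11}y_{kl}-y_{1l}y_{k1}\in\fn_j\fL$ confines $y_{11}$ to one class modulo $y_{kl}^{-1}\fn_j\fL$.
This saves $\min(B_{11},N)\gg N^{1/2}$.

(c) Some $y_{ik}$ with $(i,k)\ne(1,1)$ is nonzero, so $b_1^2\ge b_1b_2\gg N$.
The congruence for $y_{11}$ saves $N$.
For $2\le k\le n-1$, we have $B_{1k}B_{2k'}\gg b_1b_2\gg N$, so the congruences for $y_{1k}$ and $y_{2k'}$ together save $N$.
All these coordinates are distinct.
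\end{proof}

\begin{lemma}\label{lem:cusp}
There is $l>0$ such that $\sK_G(g,\phi_j)\ll N^l$ uniformly in $g$.
\end{lemma}

\begin{proof}
Choose $i$ for which $R=a_i/a_{i+1}$ is largest, and let $1+\fu$ be the unipotent radical of type $(i,n-i)$.
Split $G(F)$ into cosets $(1+\fu(F))x$.
Only $O(\delta_0(a))$ of them contain a relevant $x$.
The sum over such a coset is
\[
\sum_{\xi\in\fu(F)}\Phi(a^{-1}\xi a),\qquad \Phi(\xi)=\phi_j\bigl(p^{-1}(1+\xi)p\,(g^{-1}\cdot x)\bigr).
\]
Both $p$ and $g^{-1}\cdot x$ stay in compact sets.
So $\Phi$ has uniformly bounded support and archimedean derivatives, and it is invariant under $N$ times a fixed open subgroup of $\fu(\A_f)$.
Its integral vanishes, since $f_{v_0}$ is a cusp form.
By Poisson summation, the sum is at most
\[
\delta_0(a)\sum_{0\ne\xi\in N^{-1}\Lambda}|\hat\Phi(a\xi a^{-1})|\ll_l\delta_0(a)(N/R)^l
\]
for a fixed lattice $\Lambda$ and any large $l$.
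For large $l$, we have $\delta_0(a)^2\le R^l$.
\end{proof}

\begin{proposition}\label{prop:A2}
Under {\rm(A2)}, $T(\phi_j)=\kappa\Theta_X(\phi_j)+O(N^{-1/3})$.
In Case {\rm(2)}, $\sK_{X_1}(\cdot,\phi_j)$ is integrable, and
$T(\phi_j)=\kappa\Theta_{X_0}(\phi_j)+\kappa\Theta_{X_1}(\phi_j)+O(N^{-m-1/2})$.
\end{proposition}

\begin{proof}
The function $\delta_0(a)^{-1}|\sK_G-\sK_X|(ap,\phi_j)$ is $O(N^{-1/2})$ by Lemma \ref{lem:count} (b).
It is $O(N^lb_1^{-1})$ by Lemmas \ref{lem:count} (a) and \ref{lem:cusp}.
Hence it is $O(N^{-(1-\varepsilon)/2+l\varepsilon}b_1^{-\varepsilon})$ for $0<\varepsilon<1$.
Now $b_1^{-\varepsilon}$ is integrable over the part of $A^+$ where \eqref{eq:anti} holds.
So \eqref{eq:DK} and \eqref{eq:siegel} give the first assertion.

For $n\ge4$, the second follows in the same way from Lemma \ref{lem:count} (c), as $n-1\ge m+1$.
For $n=2$, we have $\sK_{X_1}=\sK_G-\sK_{X_0}$, and both terms are integrable by the same bounds.
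\end{proof}

\subsection{Main terms}\label{sec:main}

All local integrals below are $K_v$-invariant for $v\notin S$.
Division by $d(j)$ therefore replaces $\cf_{\Omega_v}$ by $\cf_{U_v}$, and Lemma \ref{lem:vol} applies.
Constants $C>0$ are independent of $j$ and $f_S$.
Unfolding is justified by first doing the computation for $|\phi_j|$.

\subsubsection*{The variety $X_0$}
The product of the local measures $\vol_X$ is a constant times the Tamagawa measure of $X_0$, with convergence factors $c_v$.
In Case (2), $X_0(F)$ and $X_0(\A)$ are single orbits with stabilizer $\Sp_n$.
Unfolding gives
\[
d(j)^{-1}\Theta_{X_0}(\phi_j)=C\,\tilde I(f_S)\prod_{v\notin S}\vol_X(U_v)=C\,\fm_j\tilde I(f_S).
\]
In Case (3), Landherr's theorem \cite[Ch.~10]{Sch85} identifies the $G(F)$-orbits in $X_0(F)$ with the $G(\A)$-orbits in $X_0(\A)$ on which $\eta(\det x)=1$.
All stabilizers are unitary groups, of Tamagawa number $2$ \cite{Wei82}.
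Hence $\Theta_{X_0}(\phi_j)$ is a constant times $\int_{X_0(\A)}\phi_j\cdot(1+\eta\circ\det)$, and
\[
d(j)^{-1}\Theta_{X_0}(\phi_j)=C\,\fm_j\bigl(I(f_S,1)+I(f_S,\eta_S)\bigr).
\]

\subsubsection*{The variety $X_1$}
Put $\hgt=\prod_v\hgt_v$.
Take $s=0$ if $n\ge3$, and $s>0$ if $n=2$.
Each $x\in X_1(F)$ equals $aH(A,u)$ for exactly one $a$ in a set of representatives of $F^\times/F^{\times2}$ and exactly two pairs $(A,\pm u)$.
The pairs that occur form one $G(F)$-orbit $G(F)\xi_0$, and its stabilizer has finite covolume.
Thus
\[
\Theta_{X_1}(\phi_j\hgt^s)=C\sum_{a\in F^\times/F^{\times2}}\Psi(a),\qquad \Psi(a)=\int_{G(\A)\xi_0}(\phi_j\hgt^s)(aH(\xi))\rd^\times\xi.
\]
Here $\mathrm d^\times\xi$ is the product of the invariant measures on $V_1$ in \S\ref{sec:orb}.
It exists because almost all orbits $K_v\xi_0$ have volume $\alpha_v$ ($n$ odd) or $\alpha_v(1-q_v^{-n})$ ($n$ even).

The function $\Psi$ on $\A^\times/\A^{\times2}$ is invariant under the open subgroup $\prod_{v\notin S_j}\fo_v^\times/\fo_v^{\times2}$.
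It is integrable by Lemma \ref{lem:vol}.
Its sum over $F^\times/F^{\times2}$ is therefore a function on a finite quotient of the id\`ele class group.
Fourier expansion on this quotient gives
\begin{equation}\label{eq:LL}
d(j)^{-1}\Theta_{X_1}(\phi_j\hgt^s)=C\sum_{\chi}I(\phi_S\hgt_S^s,\chi|_{F_S^\times})\prod_{v\notin S}I(\cf_{U_v}\hgt_v^s,\chi_v),
\end{equation}
where $\chi$ runs over the quadratic characters of $F^\times\bs\A^\times$.

In Case (1), the right side is $C\fm_j\prod_{v\mid\fn_j}\beta_v\sum_\omega\#\cQ(\omega,j)I(f_S,\omega)$.
The product of the $\beta_v$ is constant for large $j$, since the $\fn_j$ decrease.

In Case (2), let $f_S\in\cH(\chi_S)$.
As $\hgt_S$ is invariant under scalars, \eqref{eq:central} also holds for $\phi_S\hgt_S^s$.
So the right side of \eqref{eq:LL} is
\[
C\,\zeta_F^S(n)^{-1}\,\fm_jN^{-m-s}\,I(\phi_S\hgt_S^s,\chi_S)\sum_{\chi\in\cQ'(\chi_S)}\chi(\fn_j)L^S(m+s,\chi).
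\]
For $n\ge4$, this is the required term.
For $n=2$, it tends to the required term as $s\to0$, since $\chi_S\ne1$.
It remains to see that $\Theta_{X_1}(\phi_j\hgt^s)\to\Theta_{X_1}(\phi_j)$.
For $g=ap$, the relevant $x\in X_1(F)$ have $y\in F^\times E_{11}$.
By the product formula, $\hgt(g^{-1}\cdot x)$ is the same for all of them, and it is bounded.
So dominated convergence applies, by Proposition \ref{prop:A2}.
This finishes the proof of Theorem \ref{thm:asym}. \qed

\part{Fourier transforms of twisted orbital integrals}\label{part:2}

In this part, we expand the integrals of \S\ref{sec:orb} in twisted characters.
We fix a place and drop it from the notation.
Thus $F$ is a local field of characteristic zero, and $G=\GL_n(E)$.

\section{Setup}\label{sec:setup2}

\subsection{Notation}

We distinguish four cases.
\begin{itemize}
\item[(I)] $E=F\times F$, and $r=\mathrm{Std}\otimes\mathrm{Std}^\vee$.
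\item[(II)] $E/F$ is a quadratic field extension, $r=\As^+$, and $V=\{x\mid x^*=\epsilon x\}$.
\item[(III)] $E=F$, $n$ is even, $r=\wedge^2$, and $V$ is the space of alternating matrices.
\item[(IV)] $E=F$, $r=\Sym^2$, and $V=V_1$.
\end{itemize}
The representation $\As^-$ will be reached by a twist.
Case (I) is elementary, and we exclude it unless it is mentioned.
For $\xi\in V$, put $b(\xi)=\xi J^{-1}$ in (II) and (III), and $b(\xi)=H(\xi)J^{-1}$ in (IV).
With the invariant measure $\mathrm d^\times\xi$ of \S\ref{sec:orb}, set
\[
\bJ(f)=\int_Vf(b(\xi))\rd^\times\xi.
\]

Let $G^\sharp$ be the unitary or special orthogonal group of the form $Q$, acting by $Q\mapsto gQg^*$, where
\begin{gather*}
Q=\begin{pmatrix}&J\\-J&\end{pmatrix},\quad w=\begin{pmatrix}&1_n\\-1_n&\end{pmatrix}\quad\text{in (II) and (III)},\\
Q=\begin{pmatrix}&&J\\&-2\epsilon&\\\t J&&\end{pmatrix},\quad w=\begin{pmatrix}&&1_n\\&\pm1&\\\epsilon1_n&&\end{pmatrix}\quad\text{in (IV)}.
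\end{gather*}
The sign is chosen so that $\det w=1$.
Embed $G$ in $G^\sharp$ by $\diag(g,\theta(g))$ or $\diag(g,1,\theta(g))$.
It is the Levi factor of the block upper triangular parabolic subgroup $GN^\sharp$, and $w\in G^\sharp$ acts on it by $\theta$.
The equation $gQg^*=Q$ shows that $N^\sharp$ consists of elements $\sn(\xi)$, $\xi\in V$, whose first $n$ rows are $(1_n,b)$ or $(1_n,u,b)$, with $b=b(\xi)$.
These are also the last $n$ rows of $w^{-1}\sn(\xi)$.
Hence, for invertible $b$,
\begin{equation}\label{eq:bruhat}
w^{-1}\sn(\xi)\in N^\sharp\,g(\xi)\,\bar\sn(\xi),\qquad g(\xi)=\theta(b),
\end{equation}
where $\bar\sn(\xi)$ is the element of the opposite radical $\bar N^\sharp$ with last rows $(b^{-1},1_n)$ or $(b^{-1},b^{-1}u,1_n)$.
The modulus character $\delta^\sharp(g)$ is the Jacobian of $g$ on $V$, so $\mathrm d^\times\xi=\delta^\sharp(g(\xi))^{1/2}\rd\xi$.

\subsection{Gamma factors and intertwining operators}

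Every tempered irreducible representation of $G$ is of the form $\pi=\tau_1\times\dots\times\tau_k$, with $\tau_i$ square-integrable on $\GL_{n_i}(E)$.
We call $\pi$ \emph{regular} if the $\tau_i$ are pairwise inequivalent.
Put $\tau^*=\tau^\vee\circ\iota$.
For $\lambda\in\C^k$ and $s\in\C$, put
\[
\pi_\lambda=\tau_1|\det|_E^{\lambda_1}\times\dots\times\tau_k|\det|_E^{\lambda_k},\qquad \pi_s=\pi\otimes|\det|_E^s.
\]
A \emph{block} of $\pi$ is a pair $B=\{i,l\}$, $i\ne l$, with $\tau_l\simeq\tau_i^*$, or a singleton $B=\{i\}$ with $\gamma(0,\tau_i,r)=0$.
Put $\lambda_B=\sum_{i\in B}\lambda_i$, and let $\cD(\lambda)$ be the product of the $\lambda_B$ over all blocks.
A \emph{matching} is a set of disjoint blocks whose singletons carry pairwise inequivalent $\tau_i$.
It is \emph{perfect} if it covers $\{1,\dots,k\}$.

The set $\EL(r)$ of \cite{TW} consists of the products of factors $\tau\times\tau^*$ and of factors $\tau$ with $\gamma(0,\tau,r)=0$.
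Two equivalent singletons form a pair, so this is the set of $\pi$ that have a perfect matching.

We use the following standard facts; see \cite[Theorem 3.5, Corollary 3.6, \S7]{Sha90}, \cite{Sha85}, \cite[\S2]{Art89}, and, for smooth vectors of real groups, \cite[Ch.~10]{Wall92}.
\begin{itemize}
\item[(F1)] Up to a nonzero constant,
\[
\gamma(s,\pi_\lambda,r)=\prod_i\gamma(s+2\lambda_i,\tau_i,r)\prod_{i<l}\gamma(s+\lambda_i+\lambda_l,\tau_i\times(\tau_l\circ\iota)).
\]
Each factor is holomorphic at the origin, with at most a simple zero.
The factor of $(i,l)$ vanishes there if and only if $\tau_l\simeq\tau_i^*$, and that of $i$ only if $\tau_i\simeq\tau_i^*$.
So $\gamma(0,\pi_\lambda,r)/\cD(\lambda)$ is holomorphic and nonzero near $\lambda=0$.
\item[(F2)] The operator $M(\pi_\lambda)\varphi(g)=\int_{N^\sharp}\varphi(w^{-1}ug)\rd u$, from $\Ind_{GN^\sharp}^{G^\sharp}\pi_\lambda$ to $\Ind_{GN^\sharp}^{G^\sharp}(\pi_\lambda\circ\theta)$, converges absolutely if all $\mathrm{Re}\,\lambda_i>0$.
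The product $\gamma(0,\pi_\lambda,r)M(\pi_\lambda)$ continues holomorphically to a neighborhood of $\lambda=0$.
For a suitable Haar measure $\mathrm du$, independent of $\pi$, its value $R(\pi)$ at $0$ is unitary.
\end{itemize}
We normalize $\mathrm d\xi$ by this Haar measure, which changes $\bJ$ only by a constant.

Let $\pi\in\EL(r)$ be regular.
Its blocks form its only perfect matching.
The stabilizer of $\bigotimes\tau_i$ in the relative Weyl group of $G^\sharp$ is generated by the reflections in the hyperplanes $\lambda_B=0$.
The corresponding rank one Plancherel densities vanish, by \cite[Corollary 3.6]{Sha90}.
Hence the $R$-group is trivial, and $\Ind\pi$ is irreducible \cite{KS80,Sil78}.
By Schur's lemma, there is a number $c_\pi$ such that
\begin{equation}\label{eq:cpi}
(R(\pi)\varphi)(g)=c_\pi\,\pi(\theta)\varphi(g),\qquad |c_\pi|=1.
\end{equation}

\begin{remark}\label{rem:conv}
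This is how $c_\pi$ is defined in \cite{TW}.
The definition requires that $w$ lie in $G^\sharp$ and induce $\theta$.
In (II) with $n$ even, and in (IV), we have adjusted the matrices displayed there so that this holds.
\end{remark}

\section{Spectral measures}\label{sec:measure}

Let $\gamma^\circ(\pi,\cdot)$ be the leading Taylor coefficient of $\gamma(s,\pi,\cdot)$ at $s=0$.
Near $\pi$, the tempered dual $\Temp(G)$ is parametrized by $t\mapsto\pi_{\ii t}$, where $t\in\R^k$ is small and is taken modulo the permutations of equivalent $\tau_i$.
A function on $\Temp(G)$ is called smooth if it is smooth in $t$ in each of these charts.
The last fact we quote is the explicit Plancherel formula of $\GL_n$; see \cite{HC76,Wal03,Sha84,HII08} and the summary in \cite[\S2.13]{BP21}.
\begin{itemize}
\item[(F3)] For $f$ in the Harish-Chandra Schwartz space, $f(g)=\int\tr(\pi(g)\pi(f^\vee))\rd\mu_G(\pi)$.
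The measure $\mu_G$ is carried by the regular points, and for one constant $c_G\ne0$,
\[
\mathrm d\mu_G(\pi)=c_G\,\omega_\pi(-1)^{n-1}\gamma^\circ(\pi,\Ad)\prod_{i=1}^k\frac{\mathrm dt_i}{2\pi}.
\]
\end{itemize}
By multiplicativity, the density of $\mu_G$ in the chart at any $\pi$ is a smooth function times $\Delta(t)^2$, where
\[
\Delta(t)=\prod_{i<l,\ \tau_i\simeq\tau_l}(t_i-t_l).
\]

Let $\pi\in\EL(r)$ be regular, with $p$ pairs and $p'$ singletons.
Near $\pi$, the set $\EL(r)$ is given by the equations $t_B=0$.
One $t_i$ from each pair, say $t_1,\dots,t_p$, gives coordinates on it.
Define a measure, carried by the regular points of $\EL(r)$, by
\begin{equation}\label{eq:mur}
\mathrm d\mu_r(\pi)=\frac{c_\pi\,\omega_\pi(-1)^{n-1}}{2^{p'}}\,\frac{\gamma^\circ(\pi,\Ad)}{\gamma^\circ(\pi,r)}\prod_{i=1}^p\frac{\mathrm dt_i}{2\pi}.
\end{equation}
Every square-integrable $\pi\in\EL(r)$ is an atom of $\mu_r$.
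Up to a constant, the quotient in \eqref{eq:mur} is $\gamma^\circ(\pi,r')$, where $r'$ is $\As^-$, $\Sym^2$, $\wedge^2$ in (II), (III), (IV) respectively.
So it is locally bounded, and for archimedean $F$ it has polynomial growth on each component, by Stirling's formula.

This is the measure of \cite{TW}, written in coordinates.
There the density is expressed by $\gamma^*=\ell^{-\ord_{s=0}\gamma}\gamma^\circ$, where $\zeta_F(s)\sim(\ell s)^{-1}$, and is divided by $|\mathfrak S_\pi|=2^{p'}\prod_{i\le p}[E:F]n_i$.
The spectral measure, normalized as in \cite[\S2.7]{BP21}, is $\prod_{i\le p}[E:F]n_i\,\ell\rd t_i/2\pi$.
The two $\gamma$-factors vanish to orders $2p+p'$ and $p+p'$, so $\ell$ and the $[E:F]n_i$ cancel.

In (II), fix a character $\tilde\eta$ of $E^\times$ that extends $\eta$.
Then $\gamma(s,\pi,\As^-)=\gamma(s,\pi\otimes\tilde\eta,\As^+)$, and $\mu_{\As^-}$ is the pullback of $\mu_{\As^+}$ under $\pi\mapsto\pi\otimes\tilde\eta$.
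In (I), put $\theta'(g)=J\t g^{-1}J^{-1}$, and let $\mu_r$ be the image of $\mu_{\GL_n(F)}$ under $\pi_0\mapsto\pi_0\otimes(\pi_0\circ\theta')$.

\section{Fourier transforms}

\begin{theorem}\label{thm:fourier}
The following hold for all $f\in\cH(G)$, with constants $c\ne0$ independent of $f$.
\begin{itemize}
\item In {\rm(I)} and {\rm(II)}, $I(f,1)=c\,\mu_r(\hat f^\theta)$. In {\rm(II)}, also $I(f,\eta)=c\,\mu_{\As^-}(\hat f^\theta)$.
\item In {\rm(III)}, $\tilde I(f)=c\,\mu_{\wedge^2}(\hat f^\theta)$.
\item In {\rm(IV)}, $I(f,\chi)=c\int_{\omega_\pi=\chi}\hat f^\theta(\pi)\rd\mu_{\Sym^2}(\pi)$.
\end{itemize}
\end{theorem}

\subsection{Case (I)}

Here $\theta(g_1,g_2)=(\theta'(g_2),\theta'(g_1))$, and $X_0J^{-1}$ is defined by $\theta'(g_2)g_1=1$.
Let $f_0$ be the pushforward of $f$ under $(g_1,g_2)\mapsto\theta'(g_2)g_1$.
Then $I(f,1)$ is a constant times $f_0(1)$.
On $\pi=\pi_0\otimes(\pi_0\circ\theta')$, the operator $\pi(\theta)$ exchanges the two factors, so $\hat f^\theta(\pi)=\tr\pi_0(f_0^\vee)$.
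The assertion is now (F3) for $f_0$.

\subsection{The geometric side}

We treat (II)--(IV) together.
Fix $\varphi_0\in C_c^\infty(\bar N^\sharp)$ with $0\le\varphi_0\le1$ and $\varphi_0=1$ near the identity.
Put $\Phi(\xi)=\varphi_0(\bar\sn(\xi))$ and
\[
Z(\pi_\lambda)=\int_V\Phi(\xi)\,\pi_\lambda(g(\xi))\rd^\times\xi.
\]
For a vector $e$ of $\pi_\lambda$, let $\varphi_e$ be the section supported on $N^\sharp G\bar N^\sharp$ whose restriction to $\bar N^\sharp$ is $\varphi_0\cdot e$.
By \eqref{eq:bruhat}, $Z(\pi_\lambda)e=(M(\pi_\lambda)\varphi_e)(1)$.
So by (F2), the matrix coefficients of $\gamma(0,\pi_\lambda,r)Z(\pi_\lambda)$ are holomorphic near $\lambda=0$.
By \eqref{eq:cpi},
\begin{equation}\label{eq:Z}
\gamma(0,\pi_\lambda,r)Z(\pi_\lambda)\big|_{\lambda=0}=c_\pi\,\pi(\theta)\qquad\text{for regular }\pi\in\EL(r).
\end{equation}

\begin{lemma}\label{lem:geom}
The distribution $\bJ$ is tempered.
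Let $f$ be a $K$-finite Schwartz function for which $\pi\mapsto\pi(f^\vee)$ has compact support.
Then, with $z\in F^\times$,
\begin{equation}\label{eq:geom}
\bJ(f\circ\theta)=\lim_{|z|\to\infty}\lim_{s\to0+}\int_{\Temp(G)}\omega_{\pi_s}(z)^2\,\tr\bigl(Z(\pi_s)\pi(f^\vee)\bigr)\rd\mu_G(\pi).
\end{equation}
\end{lemma}

\begin{proof}
The action of $z$ on $V$ multiplies $g(\xi)$, $b^{-1}$ and $b^{-1}u$ by $z^{-2}$, $z^{-2}$ and $z^{-1}$ respectively.
Let $V(T)$, $T\ge1$, be the set where $g(\xi)^{\pm1}$ have entries of size at most $e^T$.
As $u\t u$ is the symmetric part of $bJ$, there is $z$ with $\log|z|\asymp T$ such that $\Phi(z\cdot\xi)=1$ on $V(T)$.
On this set we also have $|\det g(z\cdot\xi)|_E^{1/T}\gg1$.
Harish-Chandra's function $\Xi$ and the measure $\mathrm d^\times\xi$ are invariant under $z$, so
\[
\int_{V(T)}\Xi(g(\xi))\rd^\times\xi\ll\int_V\Phi(\xi)\,\Xi(g(\xi))\,|\det g(\xi)|_E^{1/T}\rd^\times\xi.
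\]
The right side is a matrix coefficient of $Z(\pi_{1/T})$ for $\pi=1\times\dots\times1$.
By (F2), it is finite and meromorphic in $1/T$ at $0$, so it grows polynomially in $T$.
Thus $\bJ$ is tempered.

For fixed $z$, the function $|\det g(\xi)|_E$ is bounded on the support of $\Phi(z\cdot\xi)$.
By dominated convergence,
\[
\bJ(f\circ\theta)=\lim_{|z|\to\infty}\lim_{s\to0+}\int_V\Phi(z\cdot\xi)\,f(g(\xi))\,|\det g(\xi)|_E^s\rd^\times\xi.
\]
Insert (F3), and replace $\xi$ by $z^{-1}\cdot\xi$.
Fubini's theorem applies, because $\tr(\pi(g)\pi(f^\vee))\ll\Xi(g)$ uniformly in $\pi$ \cite{CHH88}.
\end{proof}

\subsection{The spectral side}\label{sec:spec}

In a chart, the singular factor of the integrand in \eqref{eq:geom} is $\Delta^2/\cD$.
The first lemma separates its poles.

\begin{lemma}\label{lem:partial}
There are polynomials $P_\cP$, indexed by the matchings $\cP$ of $\pi$, such that
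\[
\frac{\Delta(\lambda)^2}{\cD(\lambda)}=\sum_\cP\frac{P_\cP(\lambda)}{\prod_{B\in\cP}\lambda_B}.
\]
\end{lemma}

\begin{proof}
The left side is a product over the classes $\{\tau,\tau^*\}$, so we may assume that there is one class.
Write $\Delta(x)$ for the Vandermonde product of variables $x_i$.

Suppose $\tau\not\simeq\tau^*$.
Let $x_1,\dots,x_a$ and $y_1,\dots,y_b$ be the variables of $\tau$ and $\tau^*$, say with $a\ge b$.
The Cauchy determinant, bordered by powers, reads
\[
\frac{\Delta(x)\Delta(y)}{\prod_{i,l}(x_i+y_l)}=\pm\det\Bigl(\frac1{x_i+y_1},\dots,\frac1{x_i+y_b},1,x_i,\dots,x_i^{a-b-1}\Bigr)_{1\le i\le a}.
\]
Expanding the determinant gives the assertion.

Suppose $\tau\simeq\tau^*$, with variables $x_1,\dots,x_a$.
Schur's identity reads
\[
\prod_{i<l}\frac{x_i-x_l}{x_i+x_l}=\Pf\Bigl(\frac{x_i-x_l}{x_i+x_l}\Bigr),
\]
where for odd $a$ we append a variable equal to $0$.
Each term of the Pfaffian involves disjoint pairs.
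This proves the assertion if $\gamma(0,\tau,r)\ne0$.

Otherwise we still have to multiply by $\Delta(x)/\prod x_i=\pm\det(x_i^{l-2})_{i,l}$.
Expansion along the first column writes this as $\sum_iP_i(x)/x_i$ with polynomials $P_i$.
So each term acquires one singleton.
If it meets a pair, we use
\[
\frac1{x_i}\cdot\frac{x_i-x_l}{x_i+x_l}=\frac2{x_i+x_l}-\frac1{x_i}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\psi(s,t)\in C_c^\infty(\R\times\R^k)$, let $\cP$ be a matching, and put $\lambda_i=s+\ii t_i$.
Then
\[
\lim_{T\to\infty}\lim_{s\to0+}\int_{\R^k}\psi(s,t)\,\frac{e^{T\sum n_i\lambda_i}}{\prod_{B\in\cP}\lambda_B}\rd t
\]
is zero unless $\cP$ is perfect.
If $\cP$ is perfect, it is $(2\pi)^{|\cP|}$ times the integral of $\psi(0,t)$ over the subspace $\{t_B=0\ (B\in\cP)\}$, with one $t_i$ from each pair as coordinates.
\end{lemma}

\begin{proof}
As coordinates on $\R^k$, take the $t_B$ for $B\in\cP$, the uncovered $t_i$, and one $t_i$ from each pair.
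The Jacobian is $1$.
The number $n_i$ has a constant value $n_B$ on each block, and for $s>0$,
\[
e^{Tn_B\lambda_B}/\lambda_B=\int_{-\infty}^{Tn_B}e^{x\lambda_B}\rd x.
\]
Let $\hat\psi$ be the Fourier transform of $\psi(0,\cdot)$ in the new coordinates, with kernel $e^{\ii x\cdot t}$.
By dominated convergence, the inner limit is
\[
\int_{x_B\le Tn_B}\hat\psi\bigl((x_B)_{B\in\cP},\,(Tn_i)_{i\text{ uncovered}},\,0\bigr)\prod_B\mathrm dx_B.
\]
If some index is uncovered, this tends to $0$, since $\hat\psi$ is a Schwartz function.
Otherwise the assertion is Fourier inversion.
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{prop:J}
In {\rm(II)--(IV)}, we have $\bJ(f)=c_G\,\mu_r(\hat f^\theta)$ for all $f\in\cH(G)$.
\end{proposition}

\begin{proof}
The functions $f$ and $f\circ\theta$ have the same twisted traces, so we may compute $\bJ(f\circ\theta)$ instead.
First let $f$ be as in Lemma \ref{lem:geom}.
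For $\rho\in C_c^\infty(\Temp(G))$, let $\nu(\rho)$ be the double limit \eqref{eq:geom} with $\rho(\pi)$ inserted.

Suppose that $\rho$ is supported in a small chart at $\pi$.
Put $\lambda_i=s+\ii t_i$ and $T=2\log|z|_E$.
Note that $\Delta(\lambda)^2=\pm\Delta(t)^2$.
By (F1)--(F3), the integral has the form
\[
\omega_\pi(z)^2\int_{\R^k}\psi(s,t)\,e^{T\sum n_i\lambda_i}\,\frac{\Delta(\lambda)^2}{\cD(\lambda)}\rd t
\]
for small $s$, with $\psi$ smooth and compactly supported.
We have $|\omega_\pi(z)|=1$.
If $\pi$ has a perfect matching, then $\pi\simeq\pi^*$, and so $\omega_\pi(z)^2=1$.
By Lemmas \ref{lem:partial} and \ref{lem:limit}, the limit $\nu(\rho)$ exists.
It is a sum of integrals of $\rho$ against smooth densities on the subspaces attached to the perfect matchings.
These subspaces map into $\EL(r)$.
Almost all of their points are regular, because the singletons of a matching are inequivalent.
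By a partition of unity, $\nu$ is a complex Radon measure carried by the regular points of $\EL(r)$.

It is therefore enough to compute $\nu$ in the chart at a regular $\pi\in\EL(r)$, with $p$ pairs and $p'$ singletons.
There $\Delta=1$, and the blocks are disjoint.
On the subspace where all $\lambda_B$ vanish, the identity $\gamma(s,\pi_\lambda,r)=\gamma(0,(\pi_\lambda)_{s/2},r)$ shows that $\gamma(0,\pi_\lambda,r)/\cD(\lambda)$ has the value $2^{p'}\gamma^\circ(\pi_\lambda,r)$.
Now Lemma \ref{lem:limit}, \eqref{eq:Z} and (F3) give
\[
\mathrm d\nu=(2\pi)^{p+p'}\cdot\frac{c_\pi\hat f^\theta(\pi)}{2^{p'}\gamma^\circ(\pi,r)}\cdot\frac{c_G\,\omega_\pi(-1)^{n-1}\gamma^\circ(\pi,\Ad)}{(2\pi)^{2p+p'}}\rd t_1\cdots\mathrm dt_p=c_G\,\hat f^\theta\rd\mu_r.
\]
Taking $\rho=1$ on the support of $\pi\mapsto\pi(f^\vee)$, we obtain the formula for $f$.

If $F$ is $p$-adic, this covers every $f\in\cH(G)$.
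If $F$ is archimedean, let $\Omega$ be the Casimir element, and take $\beta\in C_c^\infty(\R)$ equal to $1$ near $0$.
Define wave packets $f_R$ by $\pi(f_R^\vee)=\beta(\pi(\Omega)/R)\,\pi(f^\vee)$.
Only finitely many components of $\Temp(G)$ occur, so Lemma \ref{lem:geom} applies to $f_R$.
By the continuity of wave packets \cite{HC76}, $f_R\to f$ in the Schwartz space as $R\to\infty$.
Both sides of the formula pass to the limit, since $\bJ$ is tempered and $\mu_r$ has polynomial growth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier} in {\rm(II)--(IV)}]
Up to constants, $\bJ$ is $I(\cdot,1)$ in (II) and $\tilde I$ in (III).
In (II), put $f'=f\cdot(\tilde\eta\circ\det)$.
Then $I(f,\eta)=I(f',1)$ and $\widehat{f'}{}^\theta(\pi\otimes\tilde\eta)=\hat f^\theta(\pi)$, which gives the formula for $\As^-$.
In (IV), $I(f,\chi)$ is a constant times $\sum_{a\in F^\times/F^{\times2}}\chi(a)\,\bJ(f(a\,\cdot))$.
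The twisted trace of $f(a\,\cdot)$ is $\omega_\pi(a)\hat f^\theta(\pi)$.
So the sum over $a$ selects the $\pi$ with $\omega_\pi=\chi$ in Proposition \ref{prop:J}.
\end{proof}

\end{document}
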